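# Monge–Ampère type equations on Hermitian manifolds: a sharp subsolution theorem and the uniqueness problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziej and Nguyen proved that the Dirichlet problem for $(\omega+dd^cu)^n=F(u,z)\mu$ on a compact Hermitian manifold with boundary is solvable whenever it has a bounded subsolution. They assume that $F$ is bounded and non-decreasing in $u$, and that $\mu$ is locally dominated by Monge–Ampère measures of bounded functions. We prove the theorem for non-monotone, unbounded $F$ and for all measures vanishing on pluripolar sets, which is the largest possible class. We then show that solutions need not be unique, even for $F\equiv1$, smooth data and metrics arbitrarily close to a Kähler metric. On closed Hermitian manifolds, uniqueness up to a constant holds in dimension two and fails in every higher dimension.

## 1. Introduction

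Let $\overline M=M\cup\partial M$ be a compact connected complex manifold of dimension $n$ with smooth non-empty boundary, and let $\omega$ be a Hermitian form on $\overline M$. Let $\theta$ be a smooth real $(1,1)$-form on $\overline M$, not assumed closed or positive. We write $dd^c=i\partial\bar\partial$ and $\theta_u=\theta+dd^cu$. A *closed* manifold is compact, connected and without boundary.

Let $\mu$ be a positive Radon measure on $M$. Let $F:\mathbb R\times M\to[0,\infty)$ be a *Carathéodory function*, that is, continuous in the first variable and $\mu$-measurable in the second. Consider
$$\theta_u^n=F(u,\cdot)\,\mu. \tag{E}$$
A *subsolution* (resp. *supersolution*) of (E) is a locally bounded $\theta$-psh function satisfying (E) with $\ge$ (resp. $\le$).

Given $\varphi\in C^0(\partial M)$, the Dirichlet problem **(D)** asks for a bounded $\theta$-psh solution of (E) with $\lim_{z\to x}u(z)=\varphi(x)$ for all $x\in\partial M$. A *subsolution of* (D) is a bounded subsolution of (E) with these boundary values.

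### Known results

**Existence.** For $\theta=\omega$, Kołodziej and Nguyen [KN22a, Theorem 3.2], extending their case $F\equiv1$ [KN21], proved that (D) has a solution if it has a subsolution. Their hypotheses are:

- $F$ is bounded;
- $F$ is non-decreasing in the first variable;
- locally $\mu\le(dd^cv)^n$ for some bounded psh function $v$.

This is the best result I know for weak solutions on general manifolds with boundary. Smooth data with a smooth subsolution were treated by Guan and Li [GL]. For $\theta=0$ on hyperconvex domains, measures vanishing on pluripolar sets were treated in [CK, Be].

On closed manifolds, Badiane, Lu and Zeriahi [BLZ, Theorem 1.3] recently obtained a solution between an ordered subsolution and supersolution, without monotonicity. There $\theta$ is semipositive and big, and the right side is $e^{f(z,u)+\psi^+-\psi^-}\omega^n$ with $f$ smooth and $\psi^\pm$ quasi-psh.

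**Uniqueness.** Let $\theta=\omega$. For $F\equiv1$, uniqueness in (D) is known if $M$ is Stein or $\omega$ is Kähler [KN21, Corollary 1.5]. It is also known for $F=e^{\lambda t}$ with $\lambda>0$ [KN22a, Corollary 3.3].

On closed Hermitian manifolds, solutions of $\omega_u^n=f\omega^n$ are unique up to a constant if $f\in L^p$, $p>1$, and $f\ge c_0>0$ [KN19]. The general case is recorded as an open problem in [KN21, §1].

### New results

We use two hypotheses:

- **(H1)** $\mu$ vanishes on pluripolar sets.
- **(H2)** $\sup_{|t|\le k}F(t,\cdot)\in L^1_{\rm loc}(\mu)$ for every $k$.

Both follow from the hypotheses of [KN22a].

**Theorem A.**

1. *Let $\theta,\mu,F$ be given on an arbitrary complex manifold $Y$, and assume (H1) and (H2). If $\underline u\le\overline u$ are a subsolution and a supersolution of (E), then (E) has a solution $u$ with $\underline u\le u\le\overline u$. It dominates every subsolution lying between $\underline u$ and $\overline u$.*
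2. *Assume (H1) and (H2) on $M$. Then (D) has a solution if and only if it has a subsolution, and in that case it has a greatest solution. If $F>0$, then (H1) may be omitted.*
3. *Neither hypothesis can be dropped in general. Let $\theta=\omega$ and $\varphi=0$. For every $\mu$ violating (H1) there is a bounded non-decreasing $F$ for which (D) has a subsolution but no solution. For $\mu=\omega^n$ the same happens for some non-decreasing $F$ violating (H2).*

Part 2 removes the monotonicity of $F$ and the positivity of the background form from the theorem of [KN22a]. It also replaces boundedness of $F$ by local integrability, and the domination of $\mu$ by the optimal condition. Part 1 contains the existence assertion of [BLZ, Theorem 1.3].

The word "greatest" in part 2 cannot be replaced by "unique", even for $F\equiv1$.

**Theorem B.** *Let $n\ge2$ and $\overline M=\mathbb P^n\setminus\{z\in\mathbb C^n:|z|<1/2\}$. There are Hermitian forms $\omega$ on $\overline M$, conformal to the Fubini–Study form and arbitrarily $C^\infty$-close to it, and distinct $\omega$-psh functions $u_1,u_2\in C^\infty(\overline M)$ such that*
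$$\omega_{u_1}^n=\omega_{u_2}^n=f\omega^n,\qquad u_1=u_2=0\ \text{ on }\partial M .$$
*The density $f$ is smooth, and positive outside the sphere $\{|z|=1\}$.*

The next result limits where this can happen.

**Theorem C.** *Let $\theta=\omega$.*

1. *Given $M,\omega,\mu$, there is at most one constant $\lambda\ge0$ such that (D) with $F\equiv\lambda$ has more than one solution for some $\varphi$.*
2. *Suppose that $M$ carries a non-constant holomorphic function. Let $\mu=\omega^n$, let $F$ be non-decreasing in $t$, and let $\sup_{|t|\le k}F(t,\cdot)\in L^p_{\rm loc}$ for some $p>1$ and all $k$. Then (D) has at most one solution.*

Finally, we answer the uniqueness question on closed manifolds in each dimension. For $n=1$ the equation is linear and uniqueness is clear.

**Theorem D.**

1. *For every $n\ge3$ there are a Hermitian form $\omega$ on $\mathbb P^n$ and smooth $\omega$-psh functions $u_1,u_2$ with $u_1-u_2$ non-constant and $\omega_{u_1}^n=\omega_{u_2}^n=f\omega^n$. Here $f>0$ outside two smooth real hypersurfaces.*
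2. *On any closed Hermitian surface $(X,\omega)$, bounded $\omega$-psh functions $u,v$ with $\omega_u^2=\omega_v^2$ differ by a constant.*

In particular, for $n\geq 3$ the hypothesis $f\ge c_0>0$ of [KN19] cannot be weakened to $f>0$ almost everywhere.

## 2. Tools

A *ball* is a Euclidean ball that is relatively compact in a chart. Near a closed ball, $\theta+A\,dd^c|z|^2$ is Hermitian for large $A$. So the local facts (T1)–(T4), known for Hermitian forms, hold for every $\theta$.

**(T1)** [BT, DK, KN15] For locally bounded $\theta$-psh $u$, the measure $\theta_u^n$ is a positive Radon measure vanishing on pluripolar sets. It is weakly continuous along locally uniformly bounded sequences that decrease, or increase almost everywhere. Negligible sets are pluripolar.

**(T2)** Demailly's inequality (see [KN22a, §3]):
$$\theta_{\max(u,v)}^n\ge\mathbf 1_{\{u\ge v\}}\theta_u^n+\mathbf 1_{\{u<v\}}\theta_v^n .$$

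**(T3)** *Local comparison.* Let $u,v$ be bounded and $\theta$-psh on a ball $B$, with $\liminf_{z\to\partial B}(u-v)\ge0$. If $\theta_u^n\le\theta_v^n$ on $\{u<v\}$, then $u\ge v$. This is [KN15, Corollary 3.4] applied to $u$ and $\max(u,v)$, using (T2).

**(T4)** *Local solvability* [KN21, Theorem 3.1]. Let $\sigma\le(dd^c\rho)^n$ be a positive measure on a ball $B$, where $\rho$ is bounded and psh with zero boundary values. For each $\phi\in C^0(\partial B)$ there is a unique bounded $\theta$-psh $w$ with $\theta_w^n=\sigma$ and boundary values $\phi$.

**(T5)** *Cegrell's decomposition* [Ce04, Theorem 5.11]. A finite measure on a ball that vanishes on pluripolar sets equals $f(dd^c\rho)^n$, with $\rho$ as in (T4) and $f\ge0$ measurable.

**(T6)** *Domination.* Let $u,v$ be bounded and $\omega$-psh, either on a closed manifold, or on $M$ with $\liminf_{z\to\partial M}(u-v)\ge0$. If $\omega_u^n\le c\,\omega_v^n$ on $\{u<v\}$ for some $0\le c<1$, then $u\ge v$.

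We recall the derivation. Normalize $u,v\le0$ and suppose $\sup(v-u)>0$. Put $v_\varepsilon=(1-\varepsilon)v$ and $U=\{u<v_\varepsilon+\inf(u-v_\varepsilon)+s\}$. For small $\varepsilon,s>0$, the set $U$ is relatively compact, has positive volume and lies in $\{u<v\}$. The modified comparison principle ([KN15, Theorem 0.2], [KN21, Lemma 4.1]) gives, for $s<s_0(\varepsilon)$,
$$\int_U\omega_{v_\varepsilon}^n\le(1+Cs\varepsilon^{-n})\int_U\omega_u^n .$$
Since $\omega_{v_\varepsilon}^n\ge(1-\varepsilon)^n\omega_v^n+\varepsilon^n\omega^n$, we get $1\le(1+Cs\varepsilon^{-n})\,c\,(1-\varepsilon)^{-n}$. Letting $s\to0$ and then $\varepsilon\to0$ gives a contradiction.

**(T7)** *Concavity.* Let $v,\psi$ be locally bounded and $\omega$-psh, with $\omega_v^n\ge\sigma$ and $\omega_\psi^n\ge\Lambda\sigma$ for a positive measure $\sigma$ and a constant $\Lambda>0$. For $0<\varepsilon<1$, the function $\phi=(1-\varepsilon)v+\varepsilon\psi$ satisfies
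$$\omega_\phi^n\ge(1-\varepsilon+\varepsilon\Lambda^{1/n})^n\sigma .$$

For Kähler forms this follows from Dinew's mixed inequality [Di]. In general, given $\eta>0$, each point has a neighbourhood with a Kähler form $\omega'$ such that $\omega\le\omega'\le(1+\eta)\omega$. The Kähler case then gives the lower bound for $(\omega_\phi+\eta\omega)^n$ everywhere. Let $\eta\to0$.

## 3. Proof of Theorem A

We use Perron's method, as in [KN21, KN22a]. Without monotonicity, local solutions need not be unique or ordered. We force them into order by truncating the nonlinearity, as in the classical method of sub- and supersolutions.

The first lemma adapts the fixed point argument of [K00] and [KN22a, Theorem 2.3].

**Lemma 3.1.** *Let $B,\sigma,\phi$ be as in (T4), with $\sigma$ finite, and let $H:\mathbb R\times B\to[0,1]$ be a Carathéodory function. Then there is a bounded $\theta$-psh $w$ with boundary values $\phi$ and $\theta_w^n=H(w,\cdot)\sigma$.*

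*Proof.* For measurable $0\le g\le1$, let $W(g)$ be the solution given by (T4) for $g\sigma$ and $\phi$. By (T3), $W$ reverses order. The set
$$\mathcal K=\{w\in PSH(B,\theta):W(1)\le w\le W(0)\}$$
is convex and compact in $L^1(B)$, and $\Phi(w)=W(H(w,\cdot))$ maps it into itself. By Schauder's theorem it suffices to show that $\Phi$ is continuous.

Let $w_k\to w$ in $\mathcal K$. We first show that $w_k\to w$ in $L^1(\sigma)$, following Cegrell [Ce98]. Any sequence converging to $w$ in $\mathcal K$ has upper limit $w$ outside a pluripolar set, hence $\sigma$-a.e. In particular $\int(w_k-w)_+\,d\sigma\to0$.

By Mazur's lemma, any weak cluster point of $(w_k)$ in $L^2(\sigma)$ is the $\sigma$-a.e. limit of convex combinations of tails of the sequence. These combinations converge to $w$ in $\mathcal K$, so the cluster point is $w$. Thus $\int(w_k-w)\,d\sigma\to0$, and $w_k\to w$ in $L^1(\sigma)$.

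Every subsequence therefore has a further subsequence along which $g_k=H(w_k,\cdot)\to g=H(w,\cdot)$ $\sigma$-a.e. Along it,
$$W\Big(\sup_{j\ge k}g_j\Big)\le W(g_k)\le W\Big(\inf_{j\ge k}g_j\Big).$$
The outer sequences are monotone. Their regularized limits lie in $\mathcal K$ and have Monge–Ampère measure $g\sigma$ by (T1). So both limits equal $W(g)$, and $\Phi(w_k)\to\Phi(w)$. ∎

**Lemma 3.2.** *Let $\nu$ be a Radon measure on $Y$ vanishing on pluripolar sets, and let $H:\mathbb R\times Y\to[0,1]$ be a Carathéodory function. Let $u$ be a subsolution of*
$$\theta_u^n=H(u,\cdot)\nu, \tag{3.1}$$
*and let $B$ be a ball with $\nu(\partial B)=0$. Then there is a subsolution $\tilde u\ge u$ of (3.1) that equals $u$ outside $B$ and solves (3.1) in $B$.*

*Proof.* Write $\nu|_B=f(dd^c\rho)^n$ by (T5), and put $\nu_j=\min(f,j)(dd^c\rho)^n$ for $j\ge0$. Choose $\phi_j\in C^0(\partial B)$ decreasing to $u|_{\partial B}$. We construct bounded $\theta$-psh functions $w_0\ge w_1\ge\dots\ge u$ on $B$ with
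$$\theta_{w_j}^n=H(w_j,\cdot)\nu_j,\qquad w_j=\phi_j\ \text{ on }\partial B. \tag{3.2}$$

Since $\nu_0=0$, the function $w_0$ exists by (T4), and $w_0\ge u$ by (T3). Given $w_{j-1}$, put
$$H_j(t,z)=H\big(\max\{u(z),\min\{t,w_{j-1}(z)\}\},z\big).$$
Lemma 3.1 gives $w_j$ with $\theta_{w_j}^n=H_j(w_j,\cdot)\nu_j$ and boundary values $\phi_j$. We apply (T3) twice.

- On $\{w_j<u\}$ we have $\theta_{w_j}^n=H(u,\cdot)\nu_j\le\theta_u^n$. Hence $w_j\ge u$.
- On $\{w_{j-1}<w_j\}$ we have $\theta_{w_j}^n=H(w_{j-1},\cdot)\nu_j\ge\theta_{w_{j-1}}^n$. Hence $w_j\le w_{j-1}$.

So the truncation is inactive and (3.2) holds.

Let $w=\lim w_j\geq u$. By (T1) and dominated convergence, $\theta_w^n=H(w,\cdot)\nu$ in $B$. For $x\in\partial B$ we have $\limsup_{z\to x}w(z)\le\inf_j\phi_j(x)=u(x)$. By the usual gluing lemma, the function $\tilde u$ equal to $w$ in $B$ and to $u$ elsewhere is $\theta$-psh. It is a subsolution off $\partial B$, hence everywhere, because $\nu(\partial B)=0$. ∎

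**Proof of part 1.** Put
$$\hat F(t,z)=F\big(\max\{\underline u(z),\min\{t,\overline u(z)\}\},z\big),\quad G=1+\sup_t\hat F(t,\cdot),\quad H=\hat F/G,\quad\nu=G\mu .$$
By (H1) and (H2), $\nu$ is a Radon measure vanishing on pluripolar sets. For functions between $\underline u$ and $\overline u$, equation (3.1) is the same as (E).

Let $\mathcal S$ be the set of subsolutions between $\underline u$ and $\overline u$, and let $u=(\sup\mathcal S)^*$. By (T2), $\mathcal S$ is stable under maxima. Choquet's lemma then gives an increasing sequence in $\mathcal S$ that converges to $u$ outside a pluripolar set, hence $\nu$-a.e. By (T1) and dominated convergence, $u\in\mathcal S$.

Let $B$ be a ball with $\nu(\partial B)=0$, and let $\tilde u$ be given by Lemma 3.2. On $\{\overline u<\tilde u\}$,
$$\theta_{\tilde u}^n\ge H(\tilde u,\cdot)\nu=F(\overline u,\cdot)\mu\ge\theta_{\overline u}^n .$$
Outside $B$ we have $\tilde u=u\le\overline u$. So (T3), on a slightly larger ball, gives $\tilde u\le\overline u$. Hence $\tilde u\in\mathcal S$, so $\tilde u=u$ and $u$ solves (E) in $B$. Such balls cover $Y$. ∎

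**Proof of part 2.** A solution is a subsolution. Conversely, let $\underline u$ be a subsolution of (D). If $F>0$, the inequality $F(\underline u,\cdot)\mu\le\theta_{\underline u}^n$ already implies (H1).

Let $h\in C^0(\overline M)$ solve the linear problem $\theta_h\wedge\omega^{n-1}=0$, $h|_{\partial M}=\varphi$ (see [KN22a, Appendix]). Let $\mathcal P$ be the set of bounded $\theta$-psh functions $v\ge\underline u$ with boundary values $\varphi$. By the maximum principle, $v\le h$ for all $v\in\mathcal P$. Hence $\overline u=(\sup\mathcal P)^*$ belongs to $\mathcal P$.

Lemma 3.2 with $\nu=0$, applied to $\overline u$ and any ball, produces a member of $\mathcal P$ above $\overline u$, which must equal $\overline u$. Thus $\theta_{\overline u}^n=0$, and $\overline u$ is a supersolution.

Part 1 now gives a solution $u$ of (E) with $\underline u\le u\le\overline u\le h$, so $u$ solves (D). If $v$ is any subsolution of (D), then $\max(v,\underline u)$ is a subsolution between $\underline u$ and $\overline u$. Hence $v\le u$. ∎

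**Proof of part 3.** In both examples $F(0,\cdot)=0$, so $0$ is a subsolution.

If (H1) fails, choose a compact pluripolar set $E\subset M$ with $\mu(E)>0$, and let $F(t,z)=\min(t_+,1)\mathbf 1_E(z)$. For a solution $u$, the measure $\omega_u^n$ is carried by $E$, so it vanishes. Let $\chi\in C_c^\infty(M)$ equal $1$ on $E$. For small $\varepsilon>0$ the function $\varepsilon\chi$ is $\omega$-psh, and (T6) gives $u\ge\varepsilon\chi$. Then $F(u,\cdot)\mu\ne0$, a contradiction.

Now let $\mu=\omega^n$ and fix a ball $B$. Let $A_k\subset B$ be the set where the fractional part of $2^k\operatorname{Re}z_1$ is less than $2^{-k}$. Put $V_k=2^k\mathbf 1_{A_k}$ and $V=\sum_kV_k$. By the Borel–Cantelli lemma $V$ is finite a.e., and we redefine it to be $0$ where it is infinite. Let $F(t,z)=t_+V(z)$.

Suppose $u$ is a solution. Then $u\ge0$ by (T6). For $0\le\chi\in C_c^\infty(B)$,
$$\sum_k\int\chi uV_k\,\omega^n=\int\chi\,\omega_u^n<\infty .$$
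On $B$, the function $V_k-1$ is the $\operatorname{Re}z_1$-derivative of a function bounded by $2^{-k}$. Since $u\in W^{1,1}_{\rm loc}$, the terms of the series tend to $\int\chi u\,\omega^n$. Therefore $u=0$ on $B$, and the equation reads $\omega^n=0$ there, which is absurd. ∎

## 4. The counterexamples

Both examples use a Calabi-type ansatz. Put $\kappa(s)=e^{-1/s}$ for $s>0$ and $\kappa(s)=0$ for $s\le0$.

### Proof of Theorem B

On $\mathbb C^n\setminus\{0\}$ put
$$t=\log|z|^2,\qquad x=\frac{e^t}{1+e^t},\qquad\alpha=dd^ct,\qquad\gamma=i\partial t\wedge\bar\partial t .$$
The function $x$ extends smoothly to $\mathbb P^n$, we have $\overline M=\{1/5\le x\le1\}$, and $dx/dt=x(1-x)$. The forms $\alpha$ and $\gamma$ are semipositive, of ranks $n-1$ and $1$, and
$$\omega_{FS}=dd^c\log(1+e^t)=x\,\alpha+x(1-x)\,\gamma .$$

For $\varepsilon>0$ define smooth functions on $[1/5,1]$ by
$$A(x)=-\varepsilon\,\kappa(\tfrac12-x),\qquad G(x)=1+\int_x^1\frac{A'(s)}s\,ds,\qquad P=A+xG .$$
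Then $A'\ge0$, $G\ge1$, $P'=G$ and $P(1)=1$. Let $\omega=G(x)\,\omega_{FS}$. This form tends to $\omega_{FS}$ in $C^\infty(\overline M)$ as $\varepsilon\to0$.

Since $n\ge2$, we can choose $0<\lambda_1<\lambda_2<1$ with
$$\lambda_1(1-\lambda_1)^{n-1}=\lambda_2(1-\lambda_2)^{n-1}. \tag{4.1}$$
For $j=1,2$ put
$$Y_j(x)=\lambda_jA(x)+\frac{\kappa(x-\frac12)}{\kappa(\frac12)},\qquad u_j=\int_{1/5}^x\frac{Y_j(s)-P(s)}{s(1-s)}\,ds .$$
The integrand is smooth on $[1/5,1]$ because $Y_j(1)=P(1)$. So $u_j\in C^\infty(\overline M)$ and $u_j=0$ on $\partial M$. Also $u_1\ne u_2$, because $Y_1\ne Y_2$.

Since $du_j/dt=Y_j-P$, we have $dd^cu_j=(Y_j-P)\alpha+x(1-x)(Y_j'-G)\gamma$. Therefore
$$\omega_{u_j}=(Y_j-A)\,\alpha+x(1-x)\,Y_j'\,\gamma,\qquad\omega_{u_j}^n=x^{1-n}(Y_j-A)^{n-1}\,Y_j'\;\omega_{FS}^n .$$

For $x\ge1/2$ we have $A=0$ and $Y_1=Y_2$. Both $Y_j$ and $Y_j'$ are positive for $x>1/2$.

For $x<1/2$ we have $Y_j-A=(1-\lambda_j)|A|>0$ and $Y_j'=\lambda_jA'>0$. Hence
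$$(Y_j-A)^{n-1}Y_j'=\lambda_j(1-\lambda_j)^{n-1}|A|^{n-1}A',$$
which is independent of $j$ by (4.1).

By continuity, also along the hyperplane at infinity, $\omega_{u_j}\ge0$ and $\omega_{u_1}^n=\omega_{u_2}^n$ on $\overline M$. This form vanishes only on $\{x=1/2\}=\{|z|=1\}$. ∎

### Proof of Theorem D(1)

Let $p=n-2\ge1$. Write points of $\mathbb P^n$ as $[z:\zeta]$ with $z\in\mathbb C^{p+1}$ and $\zeta\in\mathbb C^2$. On the dense open set $\{z\ne0,\ \zeta\ne0\}$ put
$$t=\log\frac{|z|^2}{|\zeta|^2},\qquad\alpha=dd^c\log|z|^2,\qquad\beta=dd^c\log|\zeta|^2,\qquad\gamma=i\partial t\wedge\bar\partial t .$$
These forms are semipositive, of ranks $p$, $1$ and $1$. Write $[a,b,c]=a\alpha+b\beta+c\gamma$. With $x=e^t/(1+e^t)$,
$$\omega_{FS}=[x,\,1-x,\,x(1-x)],\qquad dd^c\chi(t)=[\chi',-\chi',\chi''].$$
So $[a,b,c]$ is positive definite when $a,b,c>0$, and $[a,b,c]^n$ is $a^pbc$ times a fixed volume form.

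*Step 1: two semipositive forms with the same volume form.* Let $y(t)=\kappa(1-t^2)$ and $r(t)=1-t/2$. Using a partition of unity, choose $k\in C^\infty([-1,1])$ such that
$$k>\max(1,r)\ \text{ on }(-1,1),\qquad k=r(1+y)^p\ \text{ near }-1,\qquad k=\frac1{1-y}\ \text{ near }1 .$$
On $(-1,1)$ define positive functions
$$a=\frac{y}{(k/r)^{1/p}-1},\qquad b=\frac{ky}{k-1},\qquad c=\frac{4y}{(1-t^2)^2}.$$
Since $y'=-2ty/(1-t^2)^2$, they satisfy
$$a+y=(k/r)^{1/p}a,\qquad b-y=b/k,\qquad c+y'=rc. \tag{4.2}$$

Near $t=-1$ we have $a\equiv1$, and $b,c$ vanish to infinite order at $-1$, because $k(-1)=3/2$. Near $t=1$ we have $b\equiv1$, and $a,c$ vanish to infinite order at $1$, because $k(1)/r(1)=2$. So $a,b,c$ extend to smooth functions on $\mathbb R$ that are positive for $t\ne\pm1$ and equal the coefficients of $\omega_{FS}$ for $|t|\ge2$. Then $\vartheta=[a,b,c]$ is a smooth semipositive form on $\mathbb P^n$, positive outside $\Sigma=\{t=\pm1\}$.

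Let $w=\int_{-1}^ty(s)\,ds$. This function is smooth on $\mathbb P^n$, being locally constant for $|t|>1$, and it is not constant. We have $\vartheta_w=[a+y,\,b-y,\,c+y']$. Using (4.2) for $|t|<1$ and $y=y'=0$ elsewhere, we obtain
$$\vartheta_w\ge0,\qquad\vartheta_w^n=\vartheta^n .$$

*Step 2: a Hermitian representative.* Let $\psi=\Psi(t)$, where $\Psi\in C_c^\infty(\mathbb R)$ equals $t^2/2$ on $[-2,2]$. Put $\omega=\vartheta+\varepsilon\,dd^c\psi$. For $|t|\le2$,
$$\omega=[a+\varepsilon t,\ b-\varepsilon t,\ c+\varepsilon].$$
Near $t=-1$ we have $a\ge1/2$, and near $t=1$ we have $b\ge1/2$. So for all $0<\varepsilon<1/4$ the three coefficients are positive on a fixed open neighbourhood of $\Sigma$. On the compact complement of this neighbourhood $\vartheta>0$. Hence $\omega$ is Hermitian for small $\varepsilon$.

The functions $u_1=-\varepsilon\psi$ and $u_2=w-\varepsilon\psi$ satisfy $\omega_{u_1}=\vartheta$ and $\omega_{u_2}=\vartheta_w$, as required. ∎

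## 5. Proof of Theorem C

**Lemma 5.1.** *Let $u,v$ be bounded and $\omega$-psh on $M$, with $\liminf_{z\to\partial M}(u-v)\ge0$ and $\omega_u^n\le\omega_v^n$ on $\{u<v\}$. Suppose that for each compact $K\subset M$ there are $\Lambda>1$ and a locally bounded $\omega$-psh $\psi$ on $M$ with $\omega_\psi^n\ge\Lambda\omega_u^n$ on $K$. Then $u\ge v$.*

*Proof.* Suppose $\sup(v-u)>3a>0$. The set $U=\{u<v-a\}$ has compact closure $K$ in $M$. Take $\psi$ and $\Lambda$ for this $K$, and a smoothly bounded domain $M'$ with $K\subset M'\Subset M$.

Choose $\varepsilon\in(0,1)$ with $\varepsilon|\psi-v|<a$ on $\overline{M'}$, and put $\phi=(1-\varepsilon)v+\varepsilon\psi-2a$. In $M'$ we have $\emptyset\ne\{u<\phi\}\subset U$. By (T7) with $\sigma=\mathbf 1_U\omega_u^n$,
$$\omega_\phi^n\ge(1-\varepsilon+\varepsilon\Lambda^{1/n})^n\,\omega_u^n\quad\text{on }U .$$
This contradicts (T6) on $M'$. ∎

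**Proof of part 1.** Suppose (D) with $F\equiv\lambda'$ has a solution $\psi$ for some boundary data, and let $0\le\lambda<\lambda'$. Lemma 5.1, with this $\psi$, shows that (D) with $F\equiv\lambda$ has at most one solution for every $\varphi$. So uniqueness cannot fail for two different constants. ∎

The next lemma is a version, for manifolds with boundary, of a subsolution lemma of Guedj and Lu [GLu].

**Lemma 5.2.** *Let $K\subset M$ be compact and $p>1$. If $g\ge0$ vanishes outside $K$ and $\|g\|_{L^p}$ is small enough, then there is a bounded $\omega$-psh $\psi$ on $M$ with $\omega_\psi^n\ge g\,\omega^n$.*

*Proof.* Take balls $B_i'\Subset B_i$, $1\le i\le N$, such that the $B_i'$ cover $K$. Take $\chi_i\in C_c^\infty(B_i)$ equal to $1$ on $B_i'$, and $\eta>0$ such that every $3\eta\chi_i$ is $\omega$-psh.

If $\|g\|_{L^p}$ is small, Kołodziej's theorem [K98] gives psh functions $\rho_i$ on $B_i$ with $(dd^c\rho_i)^n=N^ng\,\omega^n$ and $-\eta\le\rho_i\le0$. The function $\psi_i=\max(\rho_i+3\eta\chi_i,\eta)$, extended by $\eta$ outside $B_i$, is $\omega$-psh on $M$. It equals $\rho_i+3\eta$ on $B_i'$. Take $\psi=N^{-1}\sum_i\psi_i$. ∎

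**Proof of part 2.** Let $u,v$ be solutions. Since $F$ is non-decreasing, $\omega_u^n\le\omega_v^n$ on $\{u<v\}$. Write $\omega_u^n=f\omega^n$ with $f\in L^p_{\rm loc}$, and fix a compact $K\subset M$.

Let $h$ be a non-constant holomorphic function. For $A>0$ we have $(\omega+A\,dd^c|h|^2)^n=(1+Ag)\,\omega^n$, where $g$ is independent of $A$ and positive a.e. The sets $E_A=K\cap\{1+Ag<4^nf\}$ decrease to a null set as $A\to\infty$. So for large $A$, Lemma 5.2 gives $\psi_1$ with $\omega_{\psi_1}^n\ge4^n\mathbf 1_{E_A}f\,\omega^n$.

Then $\psi=(A|h|^2+\psi_1)/2$ satisfies $\omega_\psi^n\ge2^n\omega_u^n$ on $K$. Lemma 5.1 gives $u\ge v$, and by symmetry $u=v$. ∎

## 6. Uniqueness on closed surfaces

Let $(X,\omega)$ be a closed Hermitian surface. We use the following facts.

**(S1)** [Ga] For each Hermitian form $S$ there is a smooth $g>0$ such that $T=gS$ satisfies $dd^cT=0$. For such $T$, the image of $\phi\mapsto dd^c\phi\wedge T$ on smooth functions consists of all smooth $4$-forms with integral zero.

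**(S2)** [Ch] For each Hermitian form $\eta$ and smooth volume form $\Omega$ there is a smooth $\psi$ with $\eta_\psi>0$ and $\eta_\psi^2=e^\psi\Omega$.

**(S3)** If $m$ is $\omega$-psh with $|m|\le K$, and $\phi$ is $L\omega$-psh, then
$$\int_X(1+\sup\phi-\phi)\,\omega_m^2\le C(X,\omega,K,L).$$
This is the Chern–Levine–Nirenberg inequality combined with the $L^1$-compactness of sup-normalized $L\omega$-psh functions.

**(S4)** For real $(1,1)$-forms $\eta$ and $S>0$ we have $\eta^2/S^2\le(\eta\wedge S/S^2)^2$ pointwise. In terms of eigenvalues this is $\ell_1\ell_2\le(\ell_1+\ell_2)^2/4$.

The main step is a stability estimate that needs no lower bound on the volume forms. In the Kähler case it is due to Błocki [Bl]. Step 1 below reproves Buchdahl's Hodge index inequality [Bu]. Step 2 pairs a Gauduchon metric with an auxiliary Monge–Ampère solution, in the spirit of Chiose [Chi].

**Proposition 6.1.** *Let $u,v$ be smooth, with $\omega_u,\omega_v>0$ and $|u|,|v|\le K$. Put $w=v-u$ and $\delta=\int_X|\omega_v^2-\omega_u^2|$. Then*
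$$\int_Xi\partial w\wedge\bar\partial w\wedge\omega\le C(X,\omega,K)\,\delta^{1/2}.$$

*Proof.* All constants $C$ depend only on $X,\omega,K$. By (S1), fix a Hermitian form $\omega_0\ge\omega$ with $dd^c\omega_0=0$. Let $\delta^{1/2}<\varepsilon\le\delta^{1/2}+1$. By (S3), $\varepsilon\le C$. Put
$$m=\tfrac12(u+v),\qquad S=\omega_m,\qquad R=i\partial w\wedge\bar\partial w .$$
Then $R\ge0$, $R^2=0$ and $dd^cR=-(dd^cw)^2$. Also $-2S\le dd^cw\le2S$ and $\int S^2\le C$.

Define $q$ by $qS^2=dd^cw\wedge S=\frac12(\omega_v^2-\omega_u^2)$. Then $|q|\le2$, so $\int q^2S^2\le\delta$. By (S4), $(dd^cw)^2\le q^2S^2$. Since $\int(dd^cw)^2=0$, it follows that
$$\int|dd^cR|\le2\delta\le2\varepsilon^2. \tag{6.1}$$

*Step 1: an $L^2$ bound for the Gauduchon factor.* Let $T=gS$ be as in (S1), normalized by $\int gS^2=1$. Then $\int T\wedge\omega=\int T\wedge S=1$, so $\tau:=\int T\wedge\omega_0\le C$.

By (S1) we can solve $(\omega_0+dd^c\phi)\wedge T=cT^2$ with $c=\tau/\int T^2$. By (S4),
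$$\int\omega_0^2=\int(\omega_0+dd^c\phi)^2\le c^2\int T^2=\frac{\tau^2}{\int T^2}.$$
Hence $\int g^2S^2=\int T^2\le C$. Since $\int dd^c(w^2)\wedge T=0$, the Cauchy–Schwarz inequality gives
$$\int R\wedge T=-\int w\,q\,g\,S^2\le C\varepsilon. \tag{6.2}$$

*Step 2: an auxiliary equation.* Let $h=g/(1+g)$ and $\Omega=h^2S^2\le S^2$. By Step 1,
$$1=\int h(1+g)S^2\le C\Big(\int\Omega\Big)^{1/2},$$
so $C^{-1}\le\int\Omega\le C$. By (S2) there is a smooth $\psi$ with
$$\Theta:=\varepsilon\omega_0+R+dd^c\psi>0,\qquad\Theta^2=e^\psi\Omega .$$
We claim that
$$|\psi-2\log\varepsilon|\le C. \tag{6.3}$$

At a minimum point of $\psi-\varepsilon m$ we have $\Theta\ge\varepsilon S$, so $e^\psi\ge\varepsilon^2$ there. Hence $\psi\ge2\log\varepsilon-2K\varepsilon$ on $X$, which is the lower bound.

For the upper bound, note that
$$R=dd^c(w^2/2)-w\,dd^cw\le dd^c(w^2/2)+4KS .$$
So $\psi+w^2/2+4Km$ is $C\omega$-psh, and (S3) gives $\int(\sup\psi-\psi)\,\Omega\le C$. By Jensen's inequality,
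$$e^{\sup\psi/2}\le C\int e^{\psi/2}\Omega .$$
By (S4) and $g\ge h$, we have $T\wedge\Theta\ge g\,h\,e^{\psi/2}S^2\ge e^{\psi/2}\Omega$. Using $dd^cT=0$ and (6.2),
$$\int e^{\psi/2}\Omega\le\int T\wedge\Theta=\varepsilon\tau+\int T\wedge R\le C\varepsilon .$$
This proves (6.3).

*Step 3: the total mass.* By Stokes' theorem, $R^2=0$ and $dd^c\omega_0=0$,
$$\int\Theta^2=\varepsilon^2\int\omega_0^2+2\varepsilon\int R\wedge\omega_0+2\int(\psi-2\log\varepsilon)\,dd^cR .$$
The left side is at most $C\varepsilon^2$ by (6.3). The last term is at least $-C\varepsilon^2$ by (6.1) and (6.3). Hence $\int R\wedge\omega\le\int R\wedge\omega_0\le C\varepsilon$. Let $\varepsilon\downarrow\delta^{1/2}$. ∎

To pass to bounded functions we use one more known result.

**(S5)** [KN22b, Theorem 1.1 and Lemma 2.3] Let $(u_j)$ and $(\phi_j)$ be uniformly bounded sequences of $\omega$-psh functions on $X$. Suppose that $u_j$ converges in capacity (for instance, decreases), and that $\phi_j$ converges in $L^1$ to an $\omega$-psh function $\phi$. Then $\int|\phi_j-\phi|\,\omega_{u_j}^2\to0$ along a subsequence. If moreover $\omega_{\phi_j}^2\le C\omega_{u_j}^2$, then $\omega_{\phi_j}^2\to\omega_\phi^2$ weakly along a subsequence.

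**Proof of Theorem D(2).** By Demailly's regularization (see [BK]), choose smooth $u_j\downarrow u$ and $v_j\downarrow v$ with $\omega_{u_j},\omega_{v_j}>0$. We use an approximation similar to the one in [BLZ]. By (S2), there are smooth $\phi_j$ with
$$\omega_{\phi_j}>0,\qquad\omega_{\phi_j}^2=e^{\phi_j-v_j}\,\omega_{u_j}^2 . \tag{6.4}$$
Evaluating at the extrema of $\phi_j-u_j$ gives $|\phi_j-u_j|\le\sup|v_j-u_j|$. So the $\phi_j$ are uniformly bounded, and $\omega_{\phi_j}^2\le C\omega_{u_j}^2$.

After passing to a subsequence, $\phi_j$ converges in $L^1$ to a bounded $\omega$-psh function $\phi$. By (S5), applied to $(\phi_j)$ and to $(v_j)$, we may also assume
$$\omega_{\phi_j}^2\to\omega_\phi^2\ \text{ weakly},\qquad\int\big(|\phi_j-\phi|+|v_j-v|\big)\,\omega_{u_j}^2\to0. \tag{6.5}$$

The function $e^{\phi-v}$ is bounded and quasi-continuous, and the measures $\omega_{u_j}^2$ are uniformly dominated by capacity. Hence $e^{\phi-v}\omega_{u_j}^2\to e^{\phi-v}\omega_u^2$ weakly. With (6.4) and (6.5) this gives
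$$\omega_\phi^2=e^{\phi-v}\omega_u^2=e^{\phi-v}\omega_v^2 .$$
For $a>0$, apply (T6) with $c=e^{-a}$ to the pairs $(\phi,v-a)$ and $(v,\phi-a)$. Letting $a\to0$ gives $\phi=v$.

Now (6.4) and (6.5) yield
$$\int|\omega_{\phi_j}^2-\omega_{u_j}^2|\le C\int|\phi_j-v_j|\,\omega_{u_j}^2\to0 .$$
By Proposition 6.1, $d(\phi_j-u_j)\to0$ in $L^2$. Since $\phi_j-u_j\to v-u$ in $L^1$, the function $v-u$ is constant almost everywhere. As $u$ and $v$ are quasi-psh, it is constant everywhere. ∎

## References

- [BLZ] P. Badiane, C. H. Lu, A. Zeriahi, *Complex Monge–Ampère equations on Hermitian manifolds: from bounded to smooth solutions*, arXiv:2610.06473.
- [BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).
- [Be] S. Benelkourchi, *Weak solutions to complex Monge–Ampère equation on hyperconvex domains*, arXiv:1708.00355.
- [Bl] Z. Błocki, *Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003).
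- [BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).
- [Bu] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999).
- [Ce98] U. Cegrell, *Pluricomplex energy*, Acta Math. 180 (1998).
- [Ce04] U. Cegrell, *The general definition of the complex Monge–Ampère operator*, Ann. Inst. Fourier 54 (2004).
- [CK] U. Cegrell, S. Kołodziej, *The equation of complex Monge–Ampère type and stability of solutions*, Math. Ann. 334 (2006).
- [Ch] P. Cherrier, *Équations de Monge–Ampère sur les variétés hermitiennes compactes*, Bull. Sci. Math. 111 (1987).
- [Chi] I. Chiose, *The Kähler rank of compact complex manifolds*, J. Geom. Anal. 26 (2016).
- [Di] S. Dinew, *An inequality for mixed Monge–Ampère measures*, Math. Z. 262 (2009).
- [DK] S. Dinew, S. Kołodziej, *Pluripotential estimates on compact Hermitian manifolds*, Adv. Lect. Math. 21 (2012).
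- [Ga] P. Gauduchon, *Le théorème de l'excentricité nulle*, C. R. Acad. Sci. Paris 285 (1977).
- [GL] B. Guan, Q. Li, *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010).
- [GLu] V. Guedj, C. H. Lu, *Quasi-plurisubharmonic envelopes 3: Solving Monge–Ampère equations on hermitian manifolds*, arXiv:2107.01938.
- [K98] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998).
- [K00] S. Kołodziej, *Weak solutions of equations of complex Monge–Ampère type*, Ann. Polon. Math. 73 (2000).
- [KN15] S. Kołodziej, N. C. Nguyen, *Weak solutions to the complex Monge–Ampère equation on Hermitian manifolds*, Contemp. Math. 644 (2015).
- [KN19] S. Kołodziej, N. C. Nguyen, *Stability and regularity of solutions of the Monge–Ampère equation on Hermitian manifolds*, Adv. Math. 346 (2019).
- [KN21] S. Kołodziej, N. C. Nguyen, *The Dirichlet problem for the Monge–Ampère equation on Hermitian manifolds with boundary*, arXiv:2112.10042.
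- [KN22a] S. Kołodziej, N. C. Nguyen, *Weak solutions to Monge–Ampère type equations on compact Hermitian manifold with boundary*, arXiv:2208.13129.
- [KN22b] S. Kołodziej, N. C. Nguyen, *Weak convergence of Monge–Ampère measures on compact Hermitian manifolds*, arXiv:2212.11550.
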